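\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\Rm{\operatorname{Rm}}
\newcommand\inj{\operatorname{inj}}
\newcommand\dist{\operatorname{dist}}
\newcommand\vol{\operatorname{vol}}
\newcommand\sW{\mathcal{W}}
\newcommand\sR{\mathcal{R}}

\begin{document}
\title[A Short Proof of a Decay Estimate]
{A Short Proof of Feehan's Decay Estimate for Eigenspinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We give a short proof of Feehan's decay estimate for harmonic spinors and eigenspinors over a four-dimensional annulus \cite{F}. The original proof rests on the sharp decay theorems for Yang-Mills curvature due to R\aa de and Groisser-Parker. We instead regard the spinor and the curvature as a single harmonic section and estimate it by one comparison argument.

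\subsection{Statement of results}
Let $(X,g)$ be a complete, oriented Riemannian four-manifold, with scalar, Weyl, and Riemann curvatures $\kappa_g$, $\sW_g$, and $\Rm_g$. Fix $x_0\in X$ and $0<4r_0<r_1<\infty$, and write $r=\dist_g(\cdot,x_0)$ and $\Omega=\{r_0<r<r_1\}$. Suppose that the Green kernel $h=G_g(\cdot,x_0)$, which is harmonic on $\Omega$, and the scalar curvature satisfy
\begin{equation}\label{eq:Green}
c_0^{-1}r^{-2}\le h\le c_0r^{-2},\qquad
|\kappa_g|\le c_2(r_0^2r^{-4}+r_1^{-2})\quad\text{on }\Omega.
\end{equation}
Take a spin$^c$ structure $(\rho,W)$, a Hermitian bundle $E$, and smooth unitary Yang-Mills connections $A_d$ on $\det(W^+)$ and $A$ on $E$ with
\begin{equation}\label{eq:Energy}
\|F_{A_d}\|_{L^2(\Omega)}\le\eps,\qquad \|F_A\|_{L^2(\Omega)}\le\eps.
\end{equation}
These data define a Dirac operator $D_A$ on $V=W\otimes E$.

We also make explicit two assumptions on which the proof in \cite{F} relies (see \S\ref{subsec:Scope}). First, the geometry is bounded at scale $r$: for some constants $K_0,\dots,K_k\ge1$,
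\begin{equation}\label{eq:Geometry}
\inj_g\ge r/K_0,\qquad |\nabla^j\Rm_g|\le K_jr^{-2-j}
\quad\text{on }\Omega,\quad 0\le j\le k.
\end{equation}
Second, \emph{at least one} of the following holds throughout $\Omega$:
\begin{equation}\label{eq:Alt}
\begin{aligned}
&\text{(a)}\quad |\sW_g|\le c_2(r_0^2r^{-4}+r_1^{-2}),\\
&\text{(b)}\quad |F_A|+|F_{A_d}|\le c_2(r_0^2r^{-4}+r_1^{-2}).
\end{aligned}
\end{equation}

\begin{thm}\label{thm:Main}
\cite[Theorem 1.1]{F}
There are constants $\eps(c_0,c_2,K_0)\in(0,1]$ and $c_3(c_0,c_2,k,K_0,\dots,K_k)$ such that, under conditions \eqref{eq:Green}--\eqref{eq:Alt}, every $\phi\in L^2(\Omega,V)$ with $D_A\phi=0$ obeys
\begin{equation}\label{eq:Main}
|\nabla_A^k\phi|\le c_3r^{-k}\left(r_0r^{-3}+r_1^{-2}\right)\|\phi\|_{L^2(\Omega)}
\quad\text{for }2r_0<r<r_1/2.
\end{equation}
\end{thm}

\begin{cor}\label{cor:Eigen}
\cite[Corollary 1.2]{F}
The same conclusion holds if $D_A\phi=\mu\phi$, where $\mu\in\RR$ and $\mu^2r_1^2\le c_2$.
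\end{cor}

\subsection{Scope of the results}\label{subsec:Scope}
Conditions \eqref{eq:Geometry} and \eqref{eq:Alt} are not printed in \cite[Theorem 1.1]{F}. Read literally, that statement is false, even for $k=0$ (see \S\ref{subsec:Example}). Its proof uses uniform elliptic estimates at scale $r$ \cite[Lemma 5.5]{F}, for which \eqref{eq:Geometry} is the usual hypothesis. It also uses (b), which it imports from \cite{R} and \cite{GP} for three classes of metrics.

All three classes satisfy (a). We therefore recover each of these cases, with the same rates and the same uniformity in the radii and connections, without using \cite{R} or \cite{GP}. Case (b) covers any other metric obeying \eqref{eq:Green} and \eqref{eq:Geometry} for which curvature decay is known. We make no claim when both (a) and (b) fail. The further hypothesis $|\kappa_g|\le c_1\eps r^{-2}$ of \cite{F} is not needed.

\subsection{Main ideas in the proof}
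The curvature of a Yang-Mills connection lies in the kernel of the Dirac operator $d_A+d_A^*$. Hence, if $\|\phi\|_{L^2}=1$, then
\[
\Phi=(\phi,\ \eps^{-1}F_A,\ \eps^{-1}F_{A_d})
\]
is a harmonic section of a Dirac bundle with $\|\Phi\|_{L^2}\le2$. The function $u=|\Phi|^{2/3}$ obeys a closed inequality, which over $\RR^4$ reads $\Delta u\le C\eps u^{5/2}$. The bound we want for $\Phi$ is weaker than the sharp bound for $F_A$, but it is strong enough to control this nonlinearity. We obtain it by lowering a concave function of $h$ until it touches $u$.

This one step replaces both the curvature decay theorems and the two further comparison arguments in \cite[\S5]{F}. It needs no comparison principle for operators with negative potential and no lower bound on $|dh|$ \cite[Lemmas 5.1--5.3]{F}. The results we quote are the Bochner formulas, the scalar mean value inequality, and standard Riemannian comparison estimates.

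Several ingredients have earlier sources. The Kato-Yau inequality in Lemma \ref{lem:Kato} is that of \cite{F}; see also \cite{Br}, \cite{CGH}, \cite{SW}. Comparison functions built from powers of $h$ come from \cite{R}, \cite{GP}, \cite{F}. Smith and Uhlenbeck \cite{SU} treat the curvature and the derivative of a Higgs field in one differential inequality, as does Vieira \cite{V}. The closest result to our Proposition \ref{prop:Decay} is \cite[Theorem 1]{V}, which concerns exterior domains and uses two comparison steps and a lower bound on $|dh|$. Lowering a barrier is the classical sweeping method, and our comparison with a chord imitates Hadamard's three-circles theorem. For another recent approach to the decay of the curvature alone, by analysis on the cylinder, see Waldron and Yin \cite{WY}.

\subsection{Outline of the article}
The hypotheses are discussed in \S\ref{sec:Hyp}, which is not used later. We derive the differential inequality in \S\ref{sec:Kato}, prove interior estimates in \S\ref{sec:Interior}, and complete the proofs in \S\ref{sec:Decay}.

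Throughout, $\Delta=d^*d$. Unless otherwise indicated, positive constants $c$, $C$ depend only on $c_0,c_2,K_0$, and $a\asymp b$ means $cb\le a\le Cb$. Constants $C_k$ may also depend on $k,K_1,\dots,K_k$. We write
\[
w=r_0r^{-3}+r_1^{-2},\qquad \Omega'=\{\tfrac32r_0\le r\le\tfrac23r_1\}.
\]

\section{The hypotheses of Theorem \ref{thm:Main}}\label{sec:Hyp}

\subsection{Three settings in which they hold}
The settings of \cite[\S2]{F} are Euclidean space, small balls in a manifold of bounded geometry, and asymptotically flat ends. In the first, \eqref{eq:Geometry} and (a) are trivial. In the second, $r_1$ is bounded above, so \eqref{eq:Geometry} holds and $|\Rm_g|=O(r_1^{-2})$. In the third, $r_0$ is bounded below, $r/\inj_g$ is bounded, and $|\Rm_g|=O(r^{-4})=O(r_0^2r^{-4})$. This gives (a) and the case $j=0$ of \eqref{eq:Geometry}. The bounds with $j\ge1$ serve, here as in \cite{F}, only to make the higher-order elliptic estimates uniform.

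\subsection{The Green kernel and scalar curvature do not suffice}\label{subsec:Example}
Give $X=\RR^4\,\#\,(T^3\times\RR)$ a metric which is the standard flat one outside a compact set $Z$. Choose a spin structure with parallel spinors on the two cylindrical ends, and let $A$ and $A_d$ be trivial. Put $x_0$ in the Euclidean end with $|x_0|=R$ large, and take $r_0=2R$, $r_1=10R$. Then $\Omega$ misses $Z$, so it is flat and has one component in each end.

Let $G_g$ be the minimal positive Green kernel. Comparison with $|x|^{-2}$ on the Euclidean end and Harnack's inequality show that $G_g(p,x_0)$ is comparable to $R^{-2}$, uniformly for $p\in Z$. The same is then true on the cylinders, where the bounded harmonic function $h$ lies between its extreme boundary values. On the Euclidean end the maximum principle gives
\[
h(x)=(4\pi^2)^{-1}|x-x_0|^{-2}+O(R^{-2}|x|^{-2}).
\]
Thus all the printed hypotheses of \cite[Theorem 1.1]{F} hold uniformly in $R$.

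Let $\phi$ be a unit parallel spinor on one cylindrical component of $\Omega$ and zero on the other components. Then $\|\phi\|_{L^2(\Omega)}=O(R^{1/2})$, and \eqref{eq:Main} would give $1=O(R^{-3/2})$. The injectivity radius bound in \eqref{eq:Geometry} excludes this example.

\section{A differential inequality for the spinor and the curvature}\label{sec:Kato}

\begin{lem}\label{lem:Kato}
Let $\Psi$ be a smooth section of a Clifford module over $\Omega$ on which unit covectors act isometrically, and let $\nabla$ be a metric connection. If $\sum_i\rho(e^i)\nabla_{e_i}\Psi=0$, then wherever $\Psi\neq0$,
\[
\Delta|\Psi|^{2/3}\le\tfrac23|\Psi|^{-1/3}|\nabla^*\nabla\Psi|.
\]
\end{lem}

\begin{proof}
At a given point choose an orthonormal frame with $d|\Psi|$ proportional to $e^1$, so that $|d|\Psi||\le|\nabla_{e_1}\Psi|$. The equation and the Cauchy-Schwarz inequality give $|\nabla_{e_1}\Psi|^2\le3\sum_{i\ge2}|\nabla_{e_i}\Psi|^2$. Hence $\frac43|d|\Psi||^2\le|\nabla\Psi|^2$. Insert this in the identity
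\[
\Delta|\Psi|^{2/3}=\tfrac23|\Psi|^{-4/3}
\left(\operatorname{Re}\langle\nabla^*\nabla\Psi,\Psi\rangle-|\nabla\Psi|^2+\tfrac43|d|\Psi||^2\right).\qedhere
\]
\end{proof}

Let $\phi$ be as in Theorem \ref{thm:Main}. It is smooth by elliptic regularity, and we may assume $\|\phi\|_{L^2(\Omega)}=1$. Then $\Phi=(\phi,\eps^{-1}F_A,\eps^{-1}F_{A_d})$ is a section of
\[
V\oplus(\Lambda^*\otimes\mathfrak u(E))\oplus(\Lambda^*\otimes i\RR)
\]
with $\|\Phi\|_{L^2(\Omega)}\le2$. Let a covector $\xi$ act on forms by $\xi\wedge{}-\iota_\xi$. The associated Dirac operator is $d_A+d_A^*$, so by the Bianchi identity and the Yang-Mills equation, Lemma \ref{lem:Kato} applies to $\Phi$.

The Bochner formulas for spinors \cite[Theorems II.8.17 and D.12]{LM} and for two-forms \cite[Theorem 3.10]{BL} give, in dimension four,
\begin{align}
\nabla^*\nabla\phi&=-\tfrac14\kappa_g\phi-\rho(F_A+\tfrac12F_{A_d})\phi,\label{eq:BochnerSpinor}\\
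\nabla^*\nabla F&=-\tfrac13\kappa_gF+\sW_g*F+F*F\qquad(F=F_A,\ F_{A_d}).\notag
\end{align}
Here $*$ denotes a parallel bilinear map with a universal bound. Together these read
\begin{equation}\label{eq:Bochner}
\nabla^*\nabla\Phi=\kappa_g*\Phi+\sW_g*\Phi+\eps\,\Phi*\Phi.
\end{equation}
Set $u=|\Phi|^{2/3}$ in case (a) and $u=|\phi|^{2/3}$ in case (b). Since $r_0^2r^{-4}+r_1^{-2}\le w$, Lemma \ref{lem:Kato}, combined with \eqref{eq:Bochner} or \eqref{eq:BochnerSpinor} respectively, yields
\begin{equation}\label{eq:DiffIneq}
\Delta u\le C(w+\eps u^{3/2})u\quad\text{wherever }u>0.
\end{equation}

\section{Interior estimates}\label{sec:Interior}
The next lemma is the usual $\eps$-regularity estimate \cite{U}. We include a proof, by the point-selection argument of Heinz and Schoen \cite{S}. For $x\in\Omega'$, let $B_x\Subset\Omega$ be the ball with center $x$ and radius $r(x)/(4K_0)$.

\begin{lem}\label{lem:Interior}
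There is an $\eps_0(K_0)\in(0,1]$ such that if $\eps\le\eps_0$, then for $\Psi=\Phi$ and for $\Psi=\phi$,
\begin{equation}\label{eq:Interior}
|\nabla^k\Psi|(x)\le C_k\,r(x)^{-k-2}\|\Psi\|_{L^2(B_x)},\qquad x\in\Omega'.
\end{equation}
\end{lem}

\begin{proof}
Rescale $g$ so that $B_x$ has radius one, and rescale $\phi$ to preserve its $L^2$ norm. The equations and \eqref{eq:Energy} are unchanged, and now $|\Rm_g|\le1\le\inj_g$ on $B_x$.

The mean value inequality \cite[Theorem 8.17]{GT}, in normal coordinates, states that if $v\ge0$ and $\Delta v\le L\sigma^{-2}v$ on $B(y,\sigma)\subset B_x$, with $\sigma\le1$, then $v(y)\le C(L)\sigma^{-2}\|v\|_{L^2(B(y,\sigma))}$. For a section $\Theta$ and a constant $b>0$, the function $v=(|\Theta|^2+b^2)^{1/2}$ obeys $\Delta v\le|\nabla^*\nabla\Theta|$. Hence $|\nabla^*\nabla\Theta|\le L\sigma^{-2}(|\Theta|+b)$ on $B(y,\sigma)$ implies
\begin{equation}\label{eq:MeanValue}
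|\Theta|(y)\le C(L)\left(\sigma^{-2}\|\Theta\|_{L^2(B(y,\sigma))}+b\right),
\end{equation}
and the case $b=0$ follows by taking a limit.

Let $\delta=1-\dist(x,\cdot)$, and let $\delta^2|\Phi|$ attain its maximum $m$ over $\bar B_x$ at $y$. We may suppose $m>0$. Define $\sigma$ by
\[
\sigma^{-2}=\max\{4\delta(y)^{-2},\ \eps|\Phi|(y)\}.
\]
On $B(y,\sigma)$ we have $|\Phi|\le4|\Phi|(y)$, so \eqref{eq:Bochner} gives $|\nabla^*\nabla\Phi|\le C\sigma^{-2}|\Phi|$. By \eqref{eq:MeanValue},
\[
\min\{m/4,\ \eps^{-1}\}=\sigma^2|\Phi|(y)\le C.
\]
For small $\eps$ this bounds $m$, and so $|\Phi|\le C$ on $B(x,\frac12)$.

Now put $\sR=(\Rm_g,F_A,F_{A_d})$ and $N=\|\Psi\|_{L^2(B_x)}\le2$. Differentiating the Bochner formulas gives
\[
\nabla^*\nabla\nabla^j\Psi=\sum_{i=0}^j\nabla^i\sR*\nabla^{j-i}\Psi,
\qquad |\nabla^i\sR|\le C_i+|\nabla^i\Phi|.
\]
We prove $|\nabla^j\Psi|\le C_jN$ by induction on $j$, on successively smaller balls about $x$, first for $\Psi=\Phi$ and then for $\Psi=\phi$. The bounds already obtained give $|\nabla^*\nabla\nabla^j\Psi|\le C_j(|\nabla^j\Psi|+N)$. For $j\ge1$, integrating $\langle\nabla^*\nabla\nabla^{j-1}\Psi,\chi^2\nabla^{j-1}\Psi\rangle$ by parts, with $\chi$ a cutoff function, gives $\|\nabla^j\Psi\|_{L^2}\le C_jN$ on a smaller ball. For $j=0$ this bound is trivial. Inequality \eqref{eq:MeanValue} completes the induction, and rescaling gives \eqref{eq:Interior}.
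\end{proof}

\section{Decay estimates for eigenspinors}\label{sec:Decay}

\subsection{Harmonic spinors and proof of Theorem \ref{thm:Main}}
We use the maximum principle in the following standard form.

\begin{lem}\label{lem:Max}
Let $r_0<R/2$ and $R\le\Lambda R<r_1$, and let $S\subset\{R\le r\le\Lambda R\}$ be compact. Let $z\in C^0(S)$ with $z\le0$ on $\partial S$. Suppose that, wherever $z>0$, it is smooth and $\Delta z\le N$, where $N>0$ is a constant. Then $z\le C(K_0,\Lambda)R^2N$ on $S$.
\end{lem}

\begin{proof}
Rescale so that $R=1$. Following Calabi \cite{Ca}, given $p\in S$, let $q$ be the point at distance $\frac12$ from $p$ on a minimal geodesic from $p$ to $x_0$. The function $\tilde r=r(q)+\dist(q,\cdot)$ is smooth near $p$ and satisfies $\tilde r\ge r$, with equality at $p$. Laplacian comparison along the segment from $q$ to $p$, where $|\Rm_g|\le4K_0$, gives $-\Delta\tilde r(p)\le a$ for some $a(K_0)>0$. With $\lambda=a+1$ it follows that $\Delta e^{\lambda(\Lambda-\tilde r)}\le-1$ at $p$.

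Let $p$ maximize $z+2Ne^{\lambda(\Lambda-r)}$ over $S$. If $z(p)>0$, then $p$ is an interior local maximum of $z+2Ne^{\lambda(\Lambda-\tilde r)}$. The Laplacian of this function at $p$ is at most $-N$, which is impossible. Thus $z(p)\le0$, and $z\le2Ne^{\lambda\Lambda}$ on $S$.
\end{proof}

\begin{prop}\label{prop:Decay}
Let $u\ge0$ be continuous on $\Omega$ and smooth where positive. Suppose that on $\Omega'\cap\{u>0\}$,
\[
u\le Lr^{-4/3}\quad\text{and}\quad\Delta u\le L(w+\eps u^{3/2})u.
\]
If $\eps\le\eps_1(L,c_0,K_0)$, then $u\le C(L,c_0,K_0)\,w^{2/3}$ on $\Omega'$.
\end{prop}

\begin{proof}
In this proof constants may depend on $L$. After dividing $u$ by a constant and changing $L$, we may assume $u\le h^{2/3}$ on $\Omega'$. For $s>0$ put
\[
\alpha(s)=(r_0^2s/c_0)^{1/3},\qquad \beta(s)=(c_0r_1^2s)^{-2/3},\qquad\gamma=\alpha+\beta.
\]
By \eqref{eq:Green}, on $\Omega$ we have $\alpha(h)\le1$, $\beta(h)\le1$, and
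\begin{equation}\label{eq:Gamma}
\gamma(h)^{3/2}\asymp r_0/r+(r/r_1)^2\asymp w/h.
\end{equation}
For $t\ge0$, and a constant $M\ge2$ to be chosen, our comparison function is
\[
f_t(s)=s^{2/3}\left(t+M(2\alpha-\alpha^2+2\beta-\beta^2)\right).
\]
When $\alpha,\beta\le1$ it obeys
\begin{equation}\label{eq:Size}
t+M\gamma\le s^{-2/3}f_t\le t+2M\gamma.
\end{equation}
Since $s^{2/3}\alpha$ is linear and $s^{2/3}\beta$ is constant,
\begin{equation}\label{eq:Concave}
-f_t''=\tfrac19s^{-4/3}(2t+4M\alpha^2+10M\beta^2)\ge\tfrac29s^{-4/3}(t+M\gamma^2).
\end{equation}

Let $t\in[0,1]$ be least such that $u\le f_t(h)$ on the compact set $\Omega'$. If $t=0$, the conclusion follows from \eqref{eq:Gamma} and \eqref{eq:Size}. Suppose that $t>0$. Then $u(x)=f_t(h(x))$ for some $x\in\Omega'$. Fix
\[
s=h(x),\qquad\eta=\gamma(s),\qquad\theta=t+M\eta^2.
\]
As $u(x)\le s^{2/3}$, inequality \eqref{eq:Size} forces $\eta\le1/M$. By \eqref{eq:Gamma}, if $M$ is large in terms of $c_0$, then $[r(x)/(4c_0),4c_0r(x)]\subset[\frac32r_0,\frac23r_1]$. By \eqref{eq:Green}, the shell
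\[
S=\{p\in\Omega:\ s/2\le h(p)\le3s/2\}
\]
is therefore a compact subset of $\{r(x)/(2c_0)\le r\le2c_0r(x)\}\subset\Omega'$. On the interval $[s/2,3s/2]$ we have $\eta/2\le\gamma\le2\eta\le1$.

Let $\ell$ be the affine function which agrees with $f_t$ at $s/2$ and $3s/2$, and put $z=u-\ell(h)$. Then $z\le0$ on $\partial S$, while \eqref{eq:Concave} gives
\begin{equation}\label{eq:Lower}
z(x)=f_t(s)-\tfrac12f_t(s/2)-\tfrac12f_t(3s/2)\ge cs^{2/3}\theta.
\end{equation}

On $S$ the ratio $U=u/h^{2/3}$ obeys $U\le\min\{1,\ t+4M\eta\}$ by \eqref{eq:Size}. Since $\eta\le1/M$, this gives
\[
\eta^{3/2}U\le\eta^{1/2}(t+4M\eta^2)\le4M^{-1/2}\theta,\qquad
U^{5/2}\le(t+4M\eta)^2\le32M\theta.
\]
The function $\ell(h)$ is positive and harmonic on $S$. So wherever $z>0$ we have $u>0$ and, by \eqref{eq:Gamma},
\begin{equation}\label{eq:Upper}
\Delta z=\Delta u\le Cs^{5/3}\left(\eta^{3/2}U+\eps U^{5/2}\right)
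\le Cs^{5/3}\left(M^{-1/2}+\eps M\right)\theta.
\end{equation}
Lemma \ref{lem:Max}, with $R=r(x)/(2c_0)\le s^{-1/2}$ and $\Lambda=4c_0^2$, now yields
\[
z(x)\le C\left(M^{-1/2}+\eps M\right)s^{2/3}\theta.
\]
The constants $c$, $C$ are independent of $M$, $t$, and $\eps$. Choosing first $M$ large and then $\eps_1$ small contradicts \eqref{eq:Lower}. Hence $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The function $u$ of \S\ref{sec:Kato} obeys \eqref{eq:DiffIneq}, and $u\le Cr^{-4/3}$ on $\Omega'$ by Lemma \ref{lem:Interior} with $k=0$. Both constants are independent of $\eps\le\eps_0$. For $\eps=\min\{\eps_0,\eps_1\}$, Proposition \ref{prop:Decay} gives
\[
|\phi|\le u^{3/2}\le Cw\quad\text{on }\Omega'.
\]
If $2r_0<r(x)<r_1/2$, then $B_x\subset\Omega'$, $\vol B_x\le Cr(x)^4$, and $w\asymp w(x)$ on $B_x$. Thus $\|\phi\|_{L^2(B_x)}\le Cr(x)^2w(x)$, and \eqref{eq:Interior} gives \eqref{eq:Main}.
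\end{proof}

\begin{rmk}
In case (b) the Yang-Mills equations are used only to obtain \eqref{eq:Interior} for $\phi$. The conclusion therefore holds for any unitary connections which satisfy (b) and that estimate. This is the extension described in \cite[\S1.2]{F}.
\end{rmk}

\begin{rmk}
Any harmonic function $h$ on $\Omega$ satisfying \eqref{eq:Green} can replace the Green kernel. It is even enough that $|\Delta h|\le Cr_1^{-4}$, which allows the normalization $\Delta h=-1/\vol X$ on a closed manifold with $r_1^4\le C\vol X$. Indeed, $|\ell'|\le Cs^{-1/3}(t+M\eta)$ and $r_1^{-4}\le Cs^2\eta^3$, so the extra term $|\ell'\Delta h|$ is bounded by a constant times the right-hand side of \eqref{eq:Upper}.
\end{rmk}

\subsection{Eigenspinors and proof of Corollary \ref{cor:Eigen}}
If $D_A\phi=\mu\phi$, formula \eqref{eq:BochnerSpinor} gains the term $\mu^2\phi$, where $\mu^2\le c_2r_1^{-2}\le c_2\min\{w,r^{-2}\}$. Lemma \ref{lem:Interior} holds as before, with the constant $\mu^2$ included in $\sR$ and with $\eps_0$ depending also on $c_2$.

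As in \cite{F}, equip $V$ with Friedrich's metric connection \cite{Fr}, given by $\tilde\nabla_{e_i}=\nabla_{e_i}+\frac\mu4\rho(e^i)$. Then
\begin{gather*}
\sum_i\rho(e^i)\tilde\nabla_{e_i}\phi=D_A\phi-\mu\phi=0,\\
\tilde\nabla^*\tilde\nabla\phi=\nabla^*\nabla\phi-\tfrac\mu2D_A\phi+\tfrac{\mu^2}4\phi
=\nabla^*\nabla\phi-\tfrac{\mu^2}4\phi.
\end{gather*}
Lemma \ref{lem:Kato}, applied with $\tilde\nabla$ on $V$ and the original connections on forms, again gives \eqref{eq:DiffIneq}. The rest of the proof is unchanged. \qed

\medskip
The condition $r_1^2\le\eps$ in \cite[Corollary 1.2]{F} implies ours once $c_2\ge\mu^2$. Some dependence on $\mu r_1$ is unavoidable, as plane waves on $\RR^4$ show for $k=1$.

\begin{thebibliography}{99}
\bibitem{BL} J.-P. Bourguignon and H. B. Lawson, \emph{Stability and isolation phenomena for Yang-Mills fields}, Comm. Math. Phys. \textbf{79} (1981), 189--230.
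\bibitem{Br} T. Branson, \emph{Kato constants in Riemannian geometry}, Math. Res. Lett. \textbf{7} (2000), 245--261.
\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.
\bibitem{CGH} D. M. J. Calderbank, P. Gauduchon, and M. Herzlich, \emph{Refined Kato inequalities and conformal weights in Riemannian geometry}, J. Funct. Anal. \textbf{173} (2000), 214--255.
\bibitem{F} P. M. N. Feehan, \emph{A Kato-Yau inequality and decay estimate for eigenspinors}, J. Geom. Anal. \textbf{11} (2001), 469--489, arXiv:math/9903021.
\bibitem{Fr} T. Friedrich, \emph{Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. \textbf{97} (1980), 117--146.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, second ed., Springer, 1983.
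\bibitem{GP} D. Groisser and T. H. Parker, \emph{Sharp decay estimates for Yang-Mills fields}, Comm. Anal. Geom. \textbf{5} (1997), 439--474.
\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton Univ. Press, 1989.
\bibitem{R} J. R\aa de, \emph{Decay estimates for Yang-Mills fields: two new proofs}, Global analysis in modern mathematics, Publish or Perish, 1993, 91--105.
\bibitem{S} R. Schoen, \emph{Analytic aspects of the harmonic map problem}, Seminar on nonlinear partial differential equations, Springer, 1984, 321--358.
\bibitem{SU} P. Smith and K. Uhlenbeck, \emph{Removeability of a codimension four singular set for solutions of a Yang Mills Higgs equation with small energy}, arXiv:1811.03135.
\bibitem{SW} E. M. Stein and G. Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math. \textbf{103} (1960), 25--62.
\bibitem{U} K. Uhlenbeck, \emph{Removable singularities in Yang-Mills fields}, Comm. Math. Phys. \textbf{83} (1982), 11--29.
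\bibitem{V} M. Vieira, \emph{Decay estimates for Yang-Mills connections and Yang-Mills-Higgs pairs in higher dimensions}, arXiv:2609.16655.
\bibitem{WY} A. Waldron and H. Yin, \emph{The Yang-Mills equation near instanton-anti-instanton configurations}, arXiv:2604.15200.
\end{thebibliography}

\end{document}
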